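\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\def\proof{\noindent{\bf Proof: }}
\def\qed{\hskip 20pt{\vrule height7pt width6pt depth0pt}\par\vskip 10pt}
\def\bs{\ll}
\def\Bh{{\mathrm{Bh}}}
\def\ex{{\mathrm{ex}}}
\def\0{{\bf 0}}
\def\1{{\bf 1}}
\def\D{{\cal D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title{Forbidden Berge hypergraphs on at most five rows:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a (0,1)-matrix $F$, let $\Bh(m,F)$ be the largest number of distinct columns in an
$m$-rowed (0,1)-matrix that does not contain $F$ as a Berge hypergraph. Anstee and Salazar
classified the growth rate of $\Bh(m,F)$ for 3- and 4-rowed $F$ and, assuming a conjecture,
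for 5-rowed $F$. We give one short, self-contained proof of all three classifications.
It also removes the conjecture, which is false, from every case except those in which the
graph of $F$ is the wheel $K_{1,2,2}$.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the classification of small forbidden Berge hypergraphs
due to Anstee and Salazar \cite{AS}. We identify a column of a (0,1)-matrix with the set of
rows in which it has 1's, and we abbreviate a set such as $\{a,b,x\}$ to $abx$. A matrix is
\emph{simple} if its columns are distinct, so a simple $m$-rowed matrix is a family of
subsets of $[m]=\{1,\ldots,m\}$.

Let $F$ be a $k\times\ell$ (0,1)-matrix with columns $f_1,\ldots,f_\ell\subseteq[k]$,
repeats allowed. An $m$-rowed matrix $A$ contains $F$ as a \emph{Berge hypergraph}
\cite{GP}, written $F\bs A$, if there are an injection $\phi:[k]\to[m]$ and columns
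$a_1,\ldots,a_\ell$ in different positions of $A$ with $\phi(f_j)\subseteq a_j$ for all $j$.
Otherwise $A$ \emph{avoids} $F$. The extremal function is
$$\Bh(m,F)=\max\{|A|\,:\,A\hbox{ is $m$-rowed, simple and avoids }F\},$$
where $|A|$ counts columns. Implied constants depend only on $F$. We exclude the case where
$F$ is a single column of 0's, for which $\Bh(m,F)=0$.

We write $\1_k$ and $\0_k$ for the constant columns, $I_k$ for the identity matrix, $K_k^j$
for the matrix of all $j$-subsets of $[k]$, $[A\,|\,B]$ for concatenation and $t\cdot A$ for
$t$ copies of $A$ side by side. The matrix $C_4$ has columns $13,14,23,24$, and
$\1_s\times C_4$ is $C_4$ with $s$ rows of 1's added. The \emph{wheel} $W=K_{1,2,2}$ consists
of a 4-cycle, the rim, joined by four spokes to a hub. Its triangles are the columns of
$\1_1\times C_4$.

\begin{defn}
Let $G(F)$ be the graph on $[k]$ in which two rows are adjacent when some column of $F$
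contains both. Let $d(F)=\max_{i\ne j}|f_i\cap f_j|$, with $d(F)=0$ if $\ell=1$. With $\chi$
denoting chromatic number, put
$$p(F)=\max\{d(F),\ \chi(G(F))-1\}.$$
\end{defn}

Our goal is Theorem~\ref{main}, which says that for $k\le5$ the growth rate is $m^{p(F)}$,
with two explicit exceptions. Corollary~\ref{lists} translates it into Theorems 3.1, 4.4
and 5.1 of \cite{AS}. The proof in \cite{AS} has a case analysis for each of $k=3,4,5$. It
draws on theorems about forbidden configurations, an exact result for $I_k$, an induction on
rows, two reduction lemmas and a separate theorem for trees. Here one deletion step and one
greedy embedding give all the upper bounds, apart from two short counts. No extremal result
is assumed. The 5-rowed theorem of \cite{AS} has the hypothesis
$\Bh(m,\1_1\times C_4)=\Theta(m^2)$, which is false (see Section~\ref{problems}). We never use
this falsity to prove the theorem, and we obtain its conclusions unconditionally whenever
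$G(F)\ne W$.

Several of the ideas are borrowed. The two observations below are Lemmas 2.5, 2.6 and 1.5 of
\cite{AS}, and the count in Theorem~\ref{K2t} is essentially their Theorem 6.1. A deletion
step appears as their Lemma 2.13. Deletion followed by greedy embedding is a standard method.
Kostochka, Mubayi and Verstra\"ete \cite[Proposition 1.2]{KMV} use it for expansions of graphs
of treewidth two. Closest to our Section~\ref{general} is the use of it by Axenovich, Gerbner,
Liu and Patk\'os \cite{AGLP} for simplicial complexes generated by edge-degenerate uniform
hypergraphs. What we add is a form of the method that allows repeated columns of any sizes,
the reduction of the classification to one colouring argument, and Theorem~\ref{spoke}.

We begin with the two observations.

\begin{lemma}\label{product}
$\Bh(m,F)$ is $\Omega(m^{p(F)})$.
\end{lemma}
\proof Let $p=p(F)$. If $p=0$, take $A=\0_m$. Otherwise take $p$ disjoint blocks of
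$\lfloor m/p\rfloor$ rows, and let $A$ consist of all sets with exactly one row from each
block. Two columns of $A$ share at most $p-1$ rows, and the blocks give a proper
$p$-colouring of $G(A)$. So $F\bs A$ would imply $p(F)\le p-1$. \qed

A \emph{downset} is a family that contains all subsets of each of its members.

\begin{lemma}\label{down}
Some downset on $[m]$ with $\Bh(m,F)$ members avoids $F$.
\end{lemma}
\proof Among the extremal matrices choose one with the fewest 1's. If a subset of a column
were missing, we could replace the column by that subset. The matrix would remain simple and
would still avoid $F$, but it would have fewer 1's. \qed

\section{General results}\label{general}

The results of this section hold for any number of rows. For a member $S$ of a downset $\D$
on $[m]$, let
$$N(S)=\{x\in[m]\setminus S\,:\,S\cup\{x\}\in\D\}.$$
A member containing $S$ lies inside $S\cup N(S)$, so
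\begin{equation}\label{few}
\hbox{at most $2^{|N(S)|}$ members of $\D$ contain $S$.}
\end{equation}
An \emph{embedding} of $F$ in $\D$ is an injection $\phi:[k]\to[m]$ with $\phi(f_j)\in\D$ for
all $j$. The sets $\phi(f_j)$ need not be distinct. Each column of $F$ is a clique of $G(F)$.
So if $G(F)$ is a subgraph of $G$, any injection taking all cliques of $G$ to members of $\D$
gives an embedding.

\begin{lemma}\label{prune}
(Deletion Lemma) Let $F$ be $k\times\ell$ and let $p\ge d(F)$ be a fixed integer. There is a
downset $\D$ on $[m]$, possibly empty, such that
\begin{enumerate}[(i)]
\item $\Bh(m,F)\le|\D|+O(m^p)$;
\item $|N(S)|\ge k+\ell$ for every $S\in\D$ with $|S|\le p$;
\item $F$ has no embedding in $\D$.
\end{enumerate}
\end{lemma}
\proof Start with the downset of Lemma~\ref{down}. While some member $S$ violates (ii) in the
current family, delete all members containing $S$. This leaves a downset and, by (\ref{few}),
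removes at most $2^{k+\ell}$ members. No set $S$ is used twice, so there are $O(m^p)$ steps.
This gives (i) and (ii).

Suppose $\phi$ is an embedding. The columns $f_j$ with $|f_j|>p$ are distinct, since
$p\ge d(F)$. For these take $a_j=\phi(f_j)$. By (ii), every other $\phi(f_j)$ lies in more than
$\ell$ members of $\D$, so we can choose unused members $a_j\supseteq\phi(f_j)$ one at a time.
Then $F\bs\D$, a contradiction. \qed

A graph has \emph{treewidth at most $p$} if, after adding edges if necessary, its vertices can
be ordered so that the earlier neighbours of each vertex form a clique of size at most $p$.
This is one of the standard definitions. For example, a forest has treewidth at most 1.

\begin{thm}\label{tw}
If $d(F)\le p$ and $G(F)$ has treewidth at most $p$, then $\Bh(m,F)$ is $O(m^p)$.
\end{thm}
\proof It suffices to show that the downset $\D$ of Lemma~\ref{prune} is empty. Suppose not,
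so that $\emptyset\in\D$. Let $G$ be $G(F)$ with the added edges. We define $\phi$ on its
vertices in order, so that every clique among the vertices placed so far maps to a member of
$\D$. Let $v$ be the next vertex and $K$ its set of earlier neighbours. Then $\phi(K)\in\D$ and
$|K|\le p$, so by (ii) we can choose an unused row $\phi(v)\in N(\phi(K))$. Every new clique
lies in $K\cup\{v\}$ and therefore maps to a member of $\D$. In the end $\phi$ is an
embedding, contrary to (iii). \qed

\section{$k\times\ell$ Berge hypergraphs for $k\le5$}

We now give the classification. Its proof uses three results from Section~\ref{graphs}, which
do not depend on this section.

\begin{thm}\label{main}
Let $F$ be a $k\times\ell$ (0,1)-matrix with $k\le5$, and let $p=p(F)$.\\
(Cycle Cases) If $p=1$ and $G(F)$ has a cycle, then $\Bh(m,F)$ is $\Theta(m^{3/2})$.\\
(Wheel Cases) If $p=2$ and $G(F)=W$, then $\Bh(m,F)$ is $\Omega(m^2)$ and is at most
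$\Bh(m,\1_1\times C_4)+O(m^2)$.\\
(All Other Cases) Otherwise $\Bh(m,F)$ is $\Theta(m^p)$.
\end{thm}
\proof Lemma~\ref{product} gives the lower bound $\Omega(m^p)$ in every case.

In the cycle cases $G(F)$ is bipartite on at most five vertices, so it contains a 4-cycle and
is a subgraph of $K_{2,3}$. No column has three rows, so the edges of the 4-cycle are columns
of $F$, and any matrix avoiding $C_4$ avoids $F$. Apply Lemma~\ref{parabola} with $r=2$ and
Theorem~\ref{K2t}.

In the wheel cases take $\D$ from Lemma~\ref{prune}. If $\1_1\times C_4\bs\D$, then the downset
$\D$ contains all cliques of a copy of $W$, contrary to (iii). So
$|\D|\le\Bh(m,\1_1\times C_4)$.

Now consider the other cases. If $p=k$, Theorem~\ref{tw} applies. Otherwise
$\chi(G(F))\le p+1\le k$, so we can partition the rows into exactly $p+1$ nonempty independent
sets. Suppose at most one part has more than one row. Then $G(F)$ consists of $p$ vertices
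and an independent set. Joining those $p$ vertices to all other vertices and to each other,
and listing them first, shows that the treewidth is at most $p$. So Theorem~\ref{tw} applies.

Suppose instead that two parts have more than one row. Then $p\ge1$ and $p+3\le k\le5$. If
$p=1$, then $G(F)$ is a forest, since we are not in a cycle case, and Theorem~\ref{tw} applies.
If $p=2$, the parts have sizes $1,2,2$, so $G(F)$ is a subgraph of $W$, and it is a proper one
since we are not in a wheel case. If a spoke is missing, apply Theorem~\ref{spoke}. If a rim
edge is missing, list the hub and then the remaining rim path in order. This shows that the
treewidth is at most 2, and Theorem~\ref{tw} applies. \qed

It remains to express this in the notation of \cite{AS}. Let $r(F)$ be $F$ without its columns
of size at most 1. For $1\le q<k$, let $H(q,k,t)$ consist of the columns $[q]\cup\{x\}$ for
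$q<x\le k$, once each, together with $t$ copies of every set properly contained in one of
them. Let $H((1,2,2),t)$ be formed in the same way from the four triangles of $W$.

\begin{cor}\label{lists}
{\rm\cite[Theorems 3.1, 4.4, 5.1]{AS}} Let $F$ be $k\times\ell$ with $k\in\{3,4,5\}$. Then $F$
falls under at least one of the following cases, for some $t$.\\
(Constant Cases) If $F\bs[I_k\,|\,t\cdot\0_k]$, then $\Bh(m,F)$ is $\Theta(1)$.\\
(Linear Cases) If $2\cdot\1_1\bs F$ or $\1_2\bs F$, and $r(F)$ is the incidence matrix of a
forest, then $\Bh(m,F)$ is $\Theta(m)$.\\
(Subquadratic Cases) If $r(F)$ is the incidence matrix of a simple bipartite graph with a
cycle, then $\Bh(m,F)$ is $\Theta(m^{3/2})$.\\
(Cases of Degree $q$, $2\le q<k$) If $2\cdot\1_q\bs F$ or $\chi(G(F))>q$, and
$r(F)\bs H(q,k,t)$, then $\Bh(m,F)$ is $\Theta(m^q)$.\\
(Further Quadratic Cases) If $k=5$, if $2\cdot\1_2\bs F$ or $\chi(G(F))>2$, and if
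$r(F)\bs H((1,2,2),t)$, then $\Bh(m,F)$ is $\Theta(m^2)$, provided that either $G(F)\ne W$ or
$\Bh(m,\1_1\times C_4)$ is $\Theta(m^2)$.\\
(Cases of Degree $k$) If $2\cdot\1_k\bs F$, then $\Bh(m,F)$ is $\Theta(m^k)$.
\end{cor}
\proof Let $p=p(F)$. The constant cases are exactly those with $p=0$, the linear and
subquadratic cases together are those with $p=1$, and the last cases are those with $p=k$.
The condition ``$2\cdot\1_q\bs F$ or $\chi(G(F))>q$'' says that $p\ge q$. For $q\ge2$, the
condition $r(F)\bs H(q,k,t)$ gives $d(F)\le q$ and $\chi(G(F))\le q+1$, so $p\le q$. It also
gives $q$ rows meeting every edge of $G(F)$, which excludes $G(F)=W$ when $q=2$. Likewise
$r(F)\bs H((1,2,2),t)$ gives $p\le2$. All the bounds now follow from Theorem~\ref{main}.

To see that nothing is missed, let $2\le p<k$. The partition in the proof of
Theorem~\ref{main} shows that $G(F)$ is a subgraph of $G(H)$, where $H=H(p,k,\ell)$, or else
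$p=2$ and $H=H((1,2,2),\ell)$. Each column of $F$ is then a clique of $G(H)$ and hence a column
of $H$. Those of size $p+1$ are not repeated, since $d(F)\le p$. Thus $F\bs H$. \qed

In some places \cite{AS} expresses the condition $\chi(G(F))>q$ by a clique or a list of
matrices. These forms are equivalent to ours.

\begin{remark}
For $k\le q+2$, we have $\chi(G(F))>q$ if and only if $G(F)$ has a clique of size $q+1$.
A clique of size 3 exists if and only if $F$ contains $\1_3$ or $K_3^2$. A clique of size 4
exists if and only if $F$ contains $\1_4$, $K_4^2$, $H_6=\{123,124,34\}$ or
$H_7=\{123,14,24,34\}$.
\end{remark}
\proof Suppose $\chi(G(F))>q$. If $k=q+1$, the graph is complete. If $k=q+2$, its complement
has no triangle and no two disjoint edges, so one vertex meets all edges of the complement.
The other vertices form the clique. Now restrict $F$ to a clique. On three rows, either one
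column covers them all or the three pairs are covered by different columns. On four rows,
either one column covers them all, or the number of different triples covered is 0, 1 or at
least 2. These give $K_4^2$, $H_7$ and $H_6$ respectively. The converses are immediate. \qed

\section{Berge hypergraphs from graphs}\label{graphs}

This section supplies the construction and the two counts used above. The construction is
the classical Sidon set construction; for the hypergraph bound see Mubayi \cite{Mu}. Only
$r=2$ is needed for Theorem~\ref{main}.

\begin{lemma}\label{parabola}
For fixed $r\ge2$, $\Bh(m,\1_{r-2}\times C_4)$ is $\Omega(m^{r-1/2})$.
\end{lemma}
\proof By Bertrand's postulate, for large $m$ there is an odd prime $q$ with $rq^2\le m$ and
$q=\Omega(\sqrt m)$. Let $P=\{(u,u^2):u\in\mathbb{F}_q\}$. Translates of $P$ by different
vectors meet in at most one point, as we see by subtracting their equations. Among the rows
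take $r$ disjoint copies of $\mathbb{F}_q^2$. Let $A$ consist of all sets with one point from
each copy whose sum lies in $P$. Then $|A|=q^{2r-1}$.

All columns have size $r$, so $\1_{r-2}\times C_4\bs A$ would give four columns
$S\cup\{x_i,y_j\}$ with $i,j\in\{1,2\}$. Here $x_1\ne x_2$ lie in one copy and $y_1\ne y_2$ in
another. If $s$ is the sum of the points of $S$, then $y_1$ and $y_2$ both lie on $P-s-x_1$ and
on $P-s-x_2$, a contradiction. \qed

\begin{thm}\label{K2t}
If $d(F)\le1$ and $G(F)$ is a subgraph of $K_{2,t}$, then $\Bh(m,F)$ is $O(m^{3/2})$.
\end{thm}
\proof Take $\D$ from Lemma~\ref{prune} with $p=1$, and let $\Gamma$ be the graph formed by its
members of size 2. By (iii), any two vertices of $\Gamma$ have fewer than $t$ common
neighbours. Hence $\sum_v\binom{\deg v}{2}\le(t-1)\binom m2$, and convexity gives
$|E(\Gamma)|=O(m^{3/2})$, as in \cite{KST}. For an edge $S$, the set $N(S)$ consists of common
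neighbours of its ends. By (\ref{few}), $|\D|\le1+m+2^{t-1}|E(\Gamma)|$. \qed

Applied to graphs, these two arguments also show that the Tur\'an number $\ex(m,G)$ is
$\Theta(m^{3/2})$ for the bipartite graphs $G$ of the subquadratic cases. So the growth rate in
those cases can be written $\Theta(\ex(m,G))$, as it is in \cite{AS}.

The next result is one of the cases that \cite{AS} obtains only from the conjecture.

\begin{thm}\label{spoke}
If $d(F)\le2$ and $G(F)$ is a subgraph of $W$ with a spoke removed, then $\Bh(m,F)$ is
$O(m^2)$.
\end{thm}
\proof Take $\D$ from Lemma~\ref{prune} with $p=2$. The wheel with hub $a$ and rim $x,b,y,z$,
less the spoke $az$, has maximal cliques $abx$, $aby$, $xz$, $yz$. So by (iii),
\begin{equation}\label{noZ}
\hbox{no five distinct rows $a,b,x,y,z$ have }abx,\ aby,\ xz,\ yz\in\D.
\end{equation}
A triple $abz\in\D$ has $|N(abz)|\le1$, since two rows $x,y\in N(abz)$ would violate
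(\ref{noZ}). By (\ref{few}) each triple lies in at most two members, so it suffices to show
that $\D$ has at most $m^2$ triples.

Write each triple of $\D$ as $abx$ in some way, use (ii) to choose $y\in N(ab)$ with $y\ne x$,
and label the triple with the ordered pair $(x,y)$. Suppose a different triple $a'b'x$ has the
same label, and choose $z\in\{a',b'\}\setminus\{a,b\}$. Since $a'b'x$ and $a'b'y$ are triples of
$\D$, we have $z\ne x,y$ and $xz,yz\in\D$, contrary to (\ref{noZ}). So the labels are distinct.
\qed

\section{Conjecture and Problems}\label{problems}

Conjecture 7.1 of \cite{AS} asserts that $\Bh(m,\1_1\times C_4)$ is $\Theta(m^2)$. The true order
is $m^{5/2}$. This is not new: the lower bound follows from \cite{Mu}, and Anstee, Sali and Wu
\cite{ASW} obtain the same order for the forbidden configuration $\1_1\times C_4$. We record what
our arguments give for the wheel cases. Let $\ex(m,K_3,W)$ be the largest number of triangles
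in an $m$-vertex graph with no subgraph $W$.

\begin{thm}\label{wheel}
Let $F$ be 5-rowed with $p(F)=2$ and $G(F)=W$. Then $\Bh(m,F)$ is at least $\ex(m,K_3,W)$ and is
$O(m^{5/2})$. If all four triangles of $W$ are columns of $F$, then $\Bh(m,F)$ is
$\Theta(m^{5/2})$. If none is, then $\Bh(m,F)\le2\,\ex(m,K_3,W)+O(m^2)$.
\end{thm}
\proof The triangles of a $W$-free graph, taken as columns, avoid $F$. If $A$ avoids
$\1_1\times C_4$, then the columns containing a given row avoid $C_4$ once that row is deleted.
So $\Bh(m,\1_1\times C_4)\le1+m\,\Bh(m-1,C_4)=O(m^{5/2})$, and Theorem~\ref{main} gives the upper
bound. If all four triangles are columns, apply Lemma~\ref{parabola} with $r=3$.

If no triangle is a column, take $\D$ from Lemma~\ref{prune} with $p=2$. By (iii), the graph of
its members of size 2 has no $W$, so $\D$ has at most $\ex(m,K_3,W)$ triples. Each triple $T$ has
$|N(T)|\le1$, since $K_5$ less an edge contains $W$. Now use (\ref{few}). \qed

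Goenka \cite[Theorem 1.1]{Go} has shown that $\ex(m,K_3,W)\ge m^{2.0002}$ for all large $m$. So no
wheel case is quadratic, and the wheel cases are exactly the matrices for which the 5-rowed
list of \cite{AS} fails without its hypothesis. We do not determine their growth rate when
fewer than four triangles are columns. When none is, Theorem~\ref{wheel} makes this equivalent
to finding the order of $\ex(m,K_3,W)$, which is open \cite{Go,MM}.

\begin{prob}
Is $\Bh(m,F)=\Theta(\ex(m,K_3,W))$ in every wheel case in which at most three triangles of $W$
are columns of $F$?
\end{prob}

\end{document}
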